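# The remaining L-functions of $S_3(\Gamma(2,4,8))$

Claude

*Autonomous unpublished manuscript*

## 1. Results

Write $e(x)=e^{2\pi ix}$, $\chi_d=(\frac d\cdot)$, and $\mathbf q^N=e(\operatorname{tr}(NZ)/8)$ for $Z$ in the Siegel half space of degree 2. For $m=(a,b)\in\{0,1\}^4$ and $v\in\mathbb Z^2$, let $\phi_m(v)=i^{b\cdot v}$ if $v\equiv a \pmod 2$, and $\phi_m(v)=0$ otherwise. Put
$$\theta_m=\sum_v\phi_m(v)\mathbf q^{v\,{}^tv},\qquad X_a(Z)=\theta_{(a,0)}(2Z).$$
Call $m$ even or odd according to the parity of $a\cdot b$. All L-functions are taken without the Euler factor at 2.

**Previous results.** Van Geemen and van Straten [GS] decomposed $S=S_3(\Gamma(2,4,8))$ into eleven irreducible $Sp_4(\mathbb Z)$-modules. These are generated by theta products $F_1,\dots,F_7\in S_3(\Gamma(4,8))$ and $g_1,\dots,g_4$. Okazaki determined the spinor L-functions of $F_1,\dots,F_6$ in [O1], and those of $g_1,g_4$ in [O2].

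A treatment of $F_7,g_2,g_3$ is announced in [O2], but I know of no published proof. McCarthy and Papanikolas [MP] mention that announcement and state their main theorem conditionally on the conjecture of [GS] for $F_7$.

We settle all three remaining cases. We then show that two of them belong to an infinite family.

**The Siegel forms.** Put
$$P=\theta_{1000}\theta_{0100}\theta_{0000}\theta_{0001}\theta_{0011},\qquad R=\theta_{1000}\theta_{0100}\theta_{0000}\theta_{0001}\theta_{0010},$$
$$F_7=\theta_{0000}P,\qquad G=X_{00}P,\qquad H=(X_{00}-X_{11})R.$$

**The elliptic forms.** Let $K=\mathbb Q(i)$. Let $\mu$ be the Hecke character with $\mu((\alpha))=\alpha$ for $\alpha\equiv1 \pmod{2+2i}$, and let $\kappa$ be the quadratic character of $K(\sqrt{1+i})/K$.

- $f_1=q-2q^5+\cdots$ and $f_3=q+4iq^5+\cdots$ are the weight 2 CM forms of $\mu$ and $\mu\kappa$.
- $f_2=q+4iq^3+2q^5+\cdots$ is the newform in $S_3(\Gamma_0(32),\chi_{-1})$ of [MP].
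- $f_4=q+2\sqrt2q^3+4iq^5+\cdots$ is the eigenform in $S_3(\Gamma_0(128),\chi_{-2})$ constructed in §5.

**Theorem 1.** The forms $F_7,G,H$ are Hecke eigenforms in $S$, and the following hold.

(a) $L(s,F_7)=L(s,f_1\otimes f_2\otimes\chi_2)$, as conjectured in [GS].

(b) $L(s,G)=L(s,f_3\otimes f_4)$.

(c) There is a unique Hilbert newform $h$ over $\mathbb Q(\sqrt2)$ of weight $(4,2)$, level $(2\sqrt2)$ and trivial character. With $h$ normalized to motivic weight 3, $L(s,H)=L(s,h)$.

(d) $G$ and $H$ generate the modules of $g_2$ and $g_3$, in some order. Every eigenform in the module of $F_7$, $G$ or $H$ has the corresponding L-function above, twisted by a character modulo 8.

With [O1, O2], this determines the L-function of every eigenform in $S$. Part (a) also makes the main theorem of [MP] unconditional. In their notation, for every odd prime $p$,
$${}_4F_3(\phi,\phi,\phi,\phi;\varepsilon,\varepsilon,\varepsilon\mid-1)_p=\chi_2(p)\lambda_p(F_7),$$
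where $\lambda_p$ is the eigenvalue of $T(p)$.

**Theorem 2.** Let $\theta(Z)=\sum_{v\in\mathbb Z^2}\phi(v)e(t\cdot{}^tvZv)$, where $t\in\mathbb Q_{>0}$ and $\phi$ is any periodic function. Then the weight 3 cusp form $\theta P$ is a sum of Hecke eigenforms with the following property. Up to finitely many Euler factors, each has spinor L-function $L(s,f\otimes f')$, for newforms $f,f'$ of weights 2 and 3, at least one of which has CM by $\mathbb Q(i)$. As $\theta$ varies, infinitely many such L-functions occur, even up to twist.

Theorem 2 uses results that rest on Arthur's endoscopic classification, listed in (E) below. Theorem 1 does not use (E).

## 2. Quoted results

**(A) The ring of modular forms** [GS]. The ring of modular forms on $\Gamma(2,4,8)$ is generated by the four $X_a$ and the ten even $\theta_m$. The defining relations are $\theta_{(a,b)}^2=\sum_c(-1)^{b\cdot c}X_cX_{c+a}$. So the weight 3 part is $\bigoplus_J\mathcal M_J$, where $J$ runs over sets of even characteristics and
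$$\mathcal M_J=\mathbb C[X]_{6-|J|}\prod_{m\in J}\theta_m .$$
The group $\Gamma(2,4)$, whose function field is generated by the ratios of the $X_a$, acts on the $\mathcal M_J$ by distinct characters. The group $Sp_4(\mathbb Z)$ permutes the $\mathcal M_J$ through its action on characteristics. This action preserves the parity of a sum of three even characteristics.

**(B) Galois representations** (Taylor, Laumon, Weissauer; see [W, §3.1]). Fix $\overline{\mathbb Q}\subset\overline{\mathbb Q}_2$. An eigenform $F\in S$ has a semisimple representation $\rho_F:\operatorname{Gal}(\overline{\mathbb Q}/\mathbb Q)\to GSp_4(\overline{\mathbb Q}_2)$ with L-function $L(s,F)$. It is unramified outside 2 and has four distinct Hodge–Tate weights. Its multiplier at $\mathrm{Frob}_p$ is $p^3$, since the central character is trivial (§3). We also use the Galois representations of elliptic and Hilbert eigenforms.

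**(C) Comparison over $K$.** There is no irreducible two-dimensional mod 2 representation of $\operatorname{Gal}(\overline K/K)$ unramified outside 2 [MT].

We also use Livné's form of the Faltings–Serre method [L, Thm. 4.3]. Consider two semisimple two-dimensional 2-adic representations unramified outside 2, with residual traces zero and congruent determinants. Let $K'$ be the compositum of the quadratic extensions of $K$ unramified outside 2. The representations are isomorphic if their characteristic polynomials agree at primes whose Frobenius elements cover $\operatorname{Gal}(K'/K)\setminus\{1\}$.

**(D) Local theta correspondence** [R, Ku, MVW]. Let $p$ be odd. Let $V$ be a quadratic space over $\mathbb Q_p$ with discriminant character $\chi_V$, and let $\omega_V$ be its Weil representation for $Sp_4$ or $Mp_4$.

1. Suppose $V$ has a unimodular lattice $\Lambda$. On the characteristic function of $\Lambda^2$, each spherical Hecke operator of $Sp_4$ or $Mp_4$ acts as some spherical Hecke operator of $O(V)$. For $\dim V=3,4,5$, the resulting map on multisets of Satake parameters sends $c$ to
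$$\chi_V(p)\,(c\cup\{p^{\pm1/2}\}),\qquad \chi_V(p)\,(c\cup\{1\}),\qquad \chi_V(p)\,c,$$
respectively. Every irreducible unramified representation with such parameters is a quotient of $\omega_V$.
2. Suppose $\dim V=4$ and $\chi_V\ne1$. If an irreducible quotient of $\omega_V$ is a constituent of the principal series of $Sp_4$ induced from $(\chi',\chi'')$, then $\chi_V\in\{\chi',\chi''\}$. This is a case of Kudla's theorem on supercuspidal supports.

**(E) Classification**, used only in §8. By [GI, Thm. 1.1], a genuine cuspidal representation of $Mp_4(\mathbb A)$ has a parameter $\bigoplus\tau_j\boxtimes S_{d_j}$ of dimension 4 describing almost all its Satake parameters. Each $\tau_j$ is cuspidal, symplectic if $d_j$ is odd and orthogonal if $d_j$ is even. If all $d_j=1$, the parameter gives the L-parameter at every place [GI, Thm. 1.4]. For the hypothesis on nonsplit orthogonal groups made there, see [I].

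By [GT], a weight 3 Siegel cusp eigenform transfers to $GL_4$. The transfer is of one of three kinds:

- cuspidal;
- the sum of two cuspidal representations of $GL_2$, of weights 4 and 2, with equal central characters;
- of Saito–Kurokawa type.

In the first two cases the transfer respects all local parameters.

## 3. Hecke operators

We use the operators $T(p)$ and $T_1(p^2)$ of $\operatorname{diag}(1,1,p,p)$ and $\operatorname{diag}(1,p,p^2,p)$. Coset representatives $M$ of similitude $\nu$ are taken congruent to $\operatorname{diag}(1,1,\nu,\nu)$ modulo 8. They act by $F|M=\nu^3\det(CZ+D)^{-3}F(MZ)$.

Scalars modulo 8 act trivially on $S$. So an eigenform with eigenvalues $\lambda_p,\lambda_p'$ has Euler polynomial
$$Q_p(x)=1-\lambda_px+p(\lambda'_p+p^2+1)x^2-p^3\lambda_px^3+p^6x^4.\tag{1}$$

For $\gamma=\begin{pmatrix}A&B\\C&D\end{pmatrix}\in Sp_4(\mathbb Z)$, choose $\gamma_\nu\in Sp_4(\mathbb Z)$ congruent to $\begin{pmatrix}A&\nu B\\ \nu C&D\end{pmatrix}$ modulo 8. An operator $T$ of similitude $\nu$ satisfies
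$$T(F|\gamma)=(TF)|\gamma_\nu.\tag{2}$$
If $\gamma\in\Gamma(2,4)$, then $\gamma^{-1}\gamma_\nu\in\Gamma(2,4,8)$. Hence the Hecke operators preserve each $\mathcal M_J$.

**Lemma 3.** $F_7$ and $G$ are cuspidal eigenforms with $\lambda_p=0$ for all $p\equiv3\pmod 4$. The span of $X_{00}R$ and $X_{11}R$ is Hecke stable.

*Proof.* The cusp form $F_7$ divides $G^2$, so $G$ is cuspidal.

The translation $Z_{jj}\mapsto Z_{jj}+2$ multiplies $\theta_{(a,b)}$ by $i^{a_j}$ and $X_a$ by $(-1)^{a_j}$. Its conjugate by $Z\mapsto-Z^{-1}$ multiplies a product of six $\theta$'s by $i^{\sum b_j}$. By (2), $T$ raises all these eigenvalues to the power $\nu$.

The space $\mathcal M_J$ containing $F_7$ has basis $\theta_m^2\theta_{1000}\theta_{0100}\theta_{0001}\theta_{0011}$, with $m$ even. The four exponents of $i$ form the vector $(1,1,1,2)+2m$ modulo 4. These vectors are distinct, so $TF_7\in\mathbb CF_7$ when $\nu\equiv1\pmod 4$. The vector $-(1,1,1,2)$ would require $m=1110$, which is odd. So $TF_7=0$ when $\nu\equiv3\pmod4$.

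Likewise $T$ sends $X_aP$ into $\mathbb CX_aP$ if $\nu\equiv1$, and into $\mathbb CX_{a+11}P$ if $\nu\equiv3\pmod 4$. The same holds with $R$ in place of $P$.

It remains to show that $F'=T(p)G$ vanishes for $p\equiv3\pmod4$. Let $w\in Sp_4(\mathbb Z)$ interchange the two coordinates, and let $u$ be translation by $\begin{pmatrix}1&1\\1&1\end{pmatrix}$. Both substitutions turn $\theta_{0000}\theta_{0001}\theta_{0011}$ into $\theta_{0000}\theta_{0010}\theta_{0011}$, and both fix $X_{00}$ and $X_{11}$. Moreover $u$ multiplies $\theta_{1000}\theta_{0100}$ by $i$, and $w$ has automorphy factor $-1$.

So $G$ and $X_{11}P$ both satisfy $F|w=iF|u$. Thus $F'|w=iF'|u$, while (2) gives $F'|w=iF'|u^p$. Since $u^2$ acts on $X_{11}P$ by $-1$, we get $F'=0$. ∎

Write a product of six of the fourteen generators as
$$F=\sum_{v\in(\mathbb Z^2)^6}\phi(v)\mathbf q^{N(v)}=\sum_Na(F;N)\mathbf q^N,\qquad N(v)=\sum_j c_jv_j{}^tv_j .$$
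Here $c_j=1$ for a factor $\theta_m$ and $c_j=2$ for a factor $X_a$. Let $\epsilon=\chi_{-1}$ if the number of factors $X_a$ is even, and $\epsilon=\chi_{-2}$ if it is odd. Put
$$\Sigma_p(n)=\sum_{[\mathbb Z^2:\Lambda]=p}\ \sum_{v\in\Lambda^6,\ N(v)=nI}\phi(v).$$

**Lemma 4.**
$$a(T(p)F;I)=a(F;pI)+p\,\epsilon(p)\Sigma_p(p),$$
$$a(T_1(p^2)F;I)=\epsilon(p)\Sigma_p(p^2)+(p\chi_{-1}(p)-1)\,a(F;I).$$

*Proof.* Take representatives $\gamma\begin{pmatrix}A&B\\0&D\end{pmatrix}$ with $D=\nu\,{}^tA^{-1}$, $B\equiv0$ and $\gamma\equiv\operatorname{diag}(A^{-1},{}^tA)\pmod 8$. Since $\epsilon$ is the discriminant character of $\sum c_jx_j^2$, the theta transformation law gives
$$F|\gamma=\epsilon(\det A)\sum_v\phi({}^tAv)\mathbf q^{N(v)}.$$
The triangular matrix then replaces $N(v)$ by $N({}^tAv)/\nu$. It also multiplies each term by $\nu^3\det D^{-3}$ and by a root of unity depending on $B$.

For $T(p)$, the types $A\sim I,\ \operatorname{diag}(1,p),\ pI$ have $p^3,\ p,\ 1$ choices of $B$. The sum over $B$ selects the integral exponents. The first two types give the two stated terms, with $\Lambda={}^tA\mathbb Z^2$. The third does not contribute at $I$.

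For $T_1(p^2)$, the type $A\sim\operatorname{diag}(1,p)$ has $p^3$ choices of $B$ and gives $\epsilon(p)\Sigma_p(p^2)$. For $A=pI$, the matrix $B$ runs over the symmetric matrices of rank one modulo $p$, and
$$\sum_Be(\operatorname{tr}B/p)=p(1+\chi_{-1}(p))-(p+1).$$
The type $A\sim\operatorname{diag}(p,p^2)$ gives only exponents whose determinant is divisible by $p^2$. ∎

## 4. The Euler factors of $F_7$ and $G$ at 3 and 5

For both forms, $v_1\equiv(1,0)$ and $v_2\equiv(0,1)\pmod 2$. The other $\theta$-factors have $v=2u$ and sign $(-1)^{b\cdot u}$. Here $b$ runs over $00,00,01,11$ for $F_7$, and over $00,01,11$ for $G$. In both cases $a(I)=4$.

**The eigenvalue $\lambda_5$.** The equation $N(v)=5I$ has eight solutions in which $v_1,v_2$ are orthogonal of norm 5 and the other vectors vanish. In the remaining solutions, $v_1,v_2$ are unit vectors and two distinct $u$'s are $\pm(1,0)$ and $\pm(0,1)$. So, for both forms,
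$$a(5I)=8+16\sum_{j\ne k}(-1)^{b_{j,1}+b_{k,2}}=8-32=-24.$$

A lattice $\{\alpha x+\beta y\equiv0 \bmod p\}$ can contribute to $\Sigma_p(p)$ only if $p\mid\alpha^2+\beta^2$. For $p=5$ this leaves $(2\pm i)\mathbb Z[i]$, and each contributes 4. Hence $\lambda_5=-6+10\epsilon(5)$, that is,
$$\lambda_5(F_7)=4,\qquad\lambda_5(G)=-16.$$

**The sums $\Sigma_p(p^2)$.** Let $\vartheta(s)=\sum_{n\in\mathbb Z}s^{n^2}$ and $\psi(s)=\sum_{n\ge0}s^{n(n+1)/2}$. Factors in square brackets occur only for $G$.

For $\Lambda=p\mathbb Z\times\mathbb Z$, we must have $v_1=\pm(p,0)$, and all other first coordinates vanish. The contribution is 4 times the coefficient of $s^{(p^2-1)/8}$ in
$$\psi(s)\prod_b\vartheta\big((-1)^{b_2}s^{1/2}\big)\,[\vartheta(s)].$$
For $\mathbb Z\times p\mathbb Z$, replace $b_2$ by $b_1$.

For $\Lambda=\{x\equiv y \bmod p\}$, put $d=(x-y)/p$ and $k=x+y$. The equations become
$$\sum c_jd_j^2=2,\qquad\sum c_jd_jk_j=0,\qquad\sum c_jk_j^2=2p^2.$$
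Up to four choices of sign, $d_1=1$ and $d_2=-1$. Then the other $d_j$ vanish, and $k_1=k_2\equiv p\pmod4$. The contribution is 4 times the coefficient of $s^{(p^2-1)/8}$ in
$$\psi(s)\prod_b\vartheta\big((-1)^{b_1+b_2}s\big)\,[\vartheta(s^2)].$$
The lattice $\{x\equiv-y\}$ contributes the same amount.

For $p=5$ there are also the two lattices $(2\pm i)\mathbb Z[i]$. Multiplication by $2\pm i$ interchanges the coordinates modulo 2, so each contributes $a(5I)=-24$.

Expanding the series up to $s^3$ gives the following table. The lattice contributions are divided by 4, and $\lambda_p'$ comes from Lemma 4.

| form | $p$ | $p\mathbb Z\times\mathbb Z$ | $\mathbb Z\times p\mathbb Z$ | $x\equiv\pm y$, each | $(2\pm i)\mathbb Z[i]$, each | $\Sigma_p(p^2)/4$ | $\lambda'_p$ |
|---|---|---|---|---|---|---|---|
| $F_7$ | 3 | −7 | 1 | 5 | none | 4 | −8 |
| $F_7$ | 5 | −7 | −7 | −15 | −6 | −56 | −52 |
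| $G$ | 3 | −1 | −1 | 3 | none | 4 | 0 |
| $G$ | 5 | 3 | 3 | −5 | −6 | −16 | 20 |

By (1),
$$\begin{aligned}F_7:&\quad Q_3=1+6x^2+3^6x^4,&&Q_5=1-4x-130x^2-500x^3+5^6x^4,\\ G:&\quad Q_3=1+30x^2+3^6x^4,&&Q_5=1+16x+230x^2+2000x^3+5^6x^4.\end{aligned}\tag{3}$$

## 5. Proof of Theorem 1(a) and (b)

**Construction of $f_4$.** Write $[a,b,c]=\eta(8z)^a\eta(16z)^b\eta(32z)^c$, and put
$$e_1=[1,9,-4],\quad e_3=[-5,15,-4],\quad e_5=[5,-3,4],\quad e_7=[-1,3,4].$$
Such families are studied in [AGLT]. By the usual criterion for eta quotients, the $e_j$ have weight 3, level 128 and character $\chi_{-2}$. The exponents occurring in $e_j$ are congruent to $j$ modulo 8.

As a function of $\tau=16z$, the form $e_j$ transforms under $\Gamma(2)\subset SL_2(\mathbb Z)$ by a character. Its orders at the three cusps are the fractional parts of $j/8,\ 3j/4,\ 5j/8$, and it has no other zeros.

By the degree one analogue of (2), $T_pe_j$ has the same character as $e_{pj\bmod 8}$. Their quotient is a modular function for $\Gamma(2)$ without poles, hence a constant. So the $e_j$ span a Hecke stable space of cusp forms.

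Let $\sum b(n)q^n$ be a normalized eigenform in this space. Since $e_1=q-q^9-10q^{17}+9q^{25}+\cdots$, the Hecke relations give
$$b(3)^2=-1+9=8,\qquad b(5)^2=9-25=-16.$$
Since $e_7=q^7+q^{15}+\cdots$, we also have $b(7)=b(3)b(5)$. The space is stable under twisting by characters modulo 8, so all choices of sign occur. We take
$$f_4=e_1+2\sqrt2\,e_3+4i\,e_5+8\sqrt2\,i\,e_7 .$$

**Lemma 5.** A semisimple two-dimensional 2-adic representation of $\operatorname{Gal}(\overline K/K)$ unramified outside 2 is determined by its characteristic polynomials at $(3)$, $(2+i)$ and $(2-i)$.

*Proof.* By [MT], the semisimplified reduction is a sum of two characters of odd order. These are trivial, because the ray class groups of $K$ modulo powers of $1+i$ are 2-groups. So Livné's theorem applies, with $K'=K(\sqrt i,\sqrt{1+i})$. The quadratic symbols of $(i,1+i)$ at the three primes are $(+,-)$, $(-,+)$ and $(-,-)$. ∎

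Let $F$ be $F_7$ or $G$. Let $r_0$ be the representation of $\operatorname{Gal}(\overline K/K)$ given by $\mu\otimes(\chi_2\rho_{f_2})|_K$ or $\mu\kappa\otimes\rho_{f_4}|_K$, respectively. We must prove that $\rho_F\cong\operatorname{Ind}r_0$.

At $(3),(2+i),(2-i)$, the character $\mu$ takes the values $-3,\,-1+2i,\,-1-2i$, and $\kappa$ takes the values $-1,1,-1$. So $r_0$ has the following Euler polynomials.

| form | at $(3)$ | at $(2\pm i)$ |
|---|---|---|
| $F_7$ | $1+6x+729x^2$ | $1-(2\mp4i)x-(75\pm100i)x^2$ |
| $G$ | $1+30x+729x^2$ | $1+(8\pm4i)x+(75\pm100i)x^2$ |

Thus $\operatorname{Ind}r_0$ has the Euler factors (3).

By Lemma 3, $\rho_F\cong\rho_F\otimes\chi_{-1}$. Hence $\rho_F=\operatorname{Ind}r$ for a semisimple two-dimensional representation $r$ over $K$, unramified outside 2. Its polynomial at $(3)$ is that of $r_0$. Its polynomials at $(2\pm i)$ have product $Q_5$.

The inverse roots of $Q_5$, with independent signs, are
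$$(1\pm2i)(1\pm2\sqrt{-6})\ \text{ for }F_7,\qquad -(2\pm i)(2\pm\sqrt{-21})\ \text{ for }G.$$
Put $d=6$ or $d=21$, respectively. The three factorizations of $Q_5$ into two quadratics are defined over $\mathbb Q(i)$, $\mathbb Q(\sqrt d)$ and $\mathbb Q(\sqrt{-d})$.

Suppose $r$ gives one of the last two. Neither $d$ nor $-d$ is a square in $\mathbb Q_2$. So some $\tau\in\operatorname{Gal}(\overline{\mathbb Q}_2/\mathbb Q_2)$ fixes the coefficients of both quadratics and sends $i$ to $-i$. Lemma 5 gives $\tau\circ r\cong r$. Then $r$ has the same Hodge–Tate weights at the two embeddings of $\mathbb Q_2(i)$. So $\operatorname{Ind}r$ has repeated weights, contradicting (B).

The factorization is therefore the one over $\mathbb Q(i)$. After replacing $r$ by its conjugate if necessary, $r$ and $r_0$ agree at all three primes. Lemma 5 gives $r\cong r_0$. ∎

## 6. Proof of Theorem 1(c)

We identify $H$ as a Yoshida lift, as [O1, O2] do for other forms. We need one observation about reflections.

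**Lemma 6.** The reflection of $\mathbb Z_2^3$ in a vector $(\pm1,\pm1,\pm1)$ multiplies $\phi_{m_1}(v_1)\phi_{m_2}(v_2)\phi_{m_3}(v_3)$ by $+1$ if $m_1+m_2+m_3$ is even, and by $-1$ if it is odd.

*Proof.* Modulo 4, the reflection sends $v_j$ to $v_j+2(v_1+v_2+v_3)$. This gives the sign $(-1)^{(\sum a_j)\cdot(\sum b_j)}$. ∎

### 6.1 The form $h$

Let $E=\mathbb Q(\sqrt2)$, $\mathfrak o=\mathbb Z[\sqrt2]$ and $\mathfrak p=(\sqrt2)$. The quaternion algebra $\mathbb B=(-1,-1)_E$ is ramified only at the real places. It has the maximal order $\mathcal O$ with $\mathfrak o$-basis
$$1,\quad \zeta=(1+\mathbf i)/\sqrt2,\quad(1+\mathbf j)/\sqrt2,\quad(1+\mathbf i+\mathbf j+\mathbf k)/2 .$$
This order has class number one and 48 units of norm one, and $\mathcal O^\times/\mathfrak o^\times$ is the octahedral group $\mathfrak S_4$ [V].

Let $W$ be the three-dimensional rotation representation at one real place. By Jacquet–Langlands, cusp forms of weight $(4,2)$ and level $\mathfrak p^k$ correspond to $\mathfrak S_4$-equivariant maps $\mathbb P^1(\mathfrak o/\mathfrak p^k)\to W$.

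We count the lines in $\mathbb P^1(\mathfrak o/\mathfrak p^k)$ that are stable under $\gamma\in\mathcal O$ by two rules.

- If $\gamma$ is not scalar modulo $\mathfrak p$, they correspond to the roots of its characteristic polynomial modulo $\mathfrak p^k$.
- If $\gamma=\pm1+\sqrt2\gamma'$ and $k\geq2$, there are twice as many as for $\gamma'$ modulo $\mathfrak p^{k-1}$.

The classes of $1$, $\mathbf i=\sqrt2\zeta-1$, $(\mathbf i+\mathbf j)/\sqrt2$ and $\zeta$ in $\mathfrak S_4$ have sizes $1,3,6,6$ and traces $3,-1,-1,1$ on $W$. The remaining class has trace 0. The fixed point counts are $6,2,2,0$ for $k=2$, and $12,0,2,0$ for $k=3$. So the dimensions are $(18-6-12)/24=0$ and $(36-12)/24=1$. This proves that $h$ exists and is unique.

Let $\pi=3+\sqrt2$. Taking the trace of the Hecke operator on this one-dimensional space gives the eigenvalue
$$a_h(\pi)=\frac7{48}\sum_{\gamma\in\mathcal O,\ \operatorname{Nrd}\gamma=\pi}\Big(\frac{(\operatorname{tr}\gamma)^2}{\pi}-1\Big)\operatorname{Fix}(\gamma).$$

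For each of the four units $x=\pm1,\pm(1+\sqrt2)$ modulo $\mathfrak p^3$, we have $x+\pi/x\equiv\sqrt2$. So a contributing $\gamma$ has trace congruent to $\sqrt2$ modulo $\mathfrak p^3$. The inequality $(\operatorname{tr}\gamma)^2\le4\pi$ at both real places then forces $\operatorname{tr}\gamma=\pm\sqrt2$.

Such a $\gamma$ has four fixed points. If it is nonscalar modulo $\mathfrak p$, all four units are roots. If it is scalar, then $\gamma'$ has unit trace and norm 2, so its polynomial has two simple roots.

The elements of trace $\sqrt2$ are $(1+y_1\mathbf i+y_2\mathbf j+y_3\mathbf k)/\sqrt2$ with $y_j\in\mathfrak o$ and $\sum y_j^2=5+2\sqrt2$. The solutions are the 48 signed permutations of $(1+\sqrt2,1,1)$ and $(1+\sqrt2,\sqrt2,0)$. Thus $a_h(\pi)=56(2/\pi-1)$. Together with the conjugate computation, this gives
$$a_h(3\pm\sqrt2)=-8\mp16\sqrt2.\tag{4}$$

Let $U\subset P\mathbb B^\times(\mathbb A_{E,f})$ be the subgroup that is maximal away from $\mathfrak p$ and is the image of $1+2\mathcal O_{\mathfrak p}$ at $\mathfrak p$. Put $h'=h\otimes(\chi_{-1}\circ N_{E/\mathbb Q})$.

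**Lemma 7.** The only automorphic representations of type $W$ with $U$-fixed vectors are those of $h$ and $h'$.

*Proof.* Since $\mathbf i\notin\mathfrak o+2\mathcal O$, the group $\mathfrak S_4$ embeds in $PGL_2(\mathfrak o/2)$, with index two. So the space of forms of level $U$ has dimension 6. It is the sum of two irreducible three-dimensional $\mathfrak S_4$-modules. Hence at most two automorphic representations occur.

The representation of $h$ occurs, since a conjugate of $\Gamma_0(\mathfrak p^3)$ contains the principal congruence subgroup of level $\mathfrak p^2$. That of $h'$ occurs because $N_{E/\mathbb Q}(1+2\mathfrak o_{\mathfrak p})\subset1+4\mathbb Z_2$. They are distinct by (4). ∎

### 6.2 The theta lift

Let $*$ be quaternion conjugation composed with $\sqrt2\mapsto-\sqrt2$. Let $V=\{x\in\mathbb B:x^*=x\}$, with the reduced norm as quadratic form, so that $\chi_V=\chi_2$. Use coordinates
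$$x=\tfrac12x_0+\tfrac{\sqrt2}4(x_1\mathbf i+x_2\mathbf j+x_3\mathbf k),\qquad \operatorname{Nrd}x=(2x_0^2+x_1^2+x_2^2+x_3^2)/8 .$$
Let $M'$ be the lattice where all $x_j$ are integers. Put $\mathcal L=\mathfrak o+\mathfrak o\mathbf i+\mathfrak o\mathbf j+\mathfrak o\mathbf k$ and $M=V\cap\mathcal L$. Thus $M$ is given by $2\mid x_0$ and $4\mid x_1,x_2,x_3$.

By Rosenhain's derivative formula, $\theta_{1000}\theta_{0100}\theta_{0010}\theta_{0001}$ is a constant multiple of
$$\sum_{v_1,v_2}\phi_{1010}(v_1)\phi_{0101}(v_2)\det(v_1,v_2)\,\mathbf q^{v_1{}^tv_1+v_2{}^tv_2}.$$
For $(x,y)\in V^2$, put $v_j=(x_j,y_j)$. Up to a constant, $X_aR$ is then the theta series of $V$ with harmonic polynomial $x_1y_2-x_2y_1$ and weight function
$$\Phi(x,y)=\phi_{(a,0)}(v_0)\phi_{1010}(v_1)\phi_{0101}(v_2)\phi_{0000}(v_3)$$
on $(M'/M)^2$. In particular, $X_aR$ is cuspidal.

The elements of $SO(V)$ are the maps $x\mapsto t^{-1}bxb^*$ with $t^2=N_{E/\mathbb Q}\operatorname{Nrd}b$. Sending such a map to $b$ defines $\jmath:SO(V)\to P\mathbb B^\times$, with kernel $\pm1$.

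**Lemma 8.** $\Phi$ is invariant under $\jmath^{-1}(U)$.

*Proof.* This is clear at odd primes, so we work at 2. Scalars in $\mathbb Z_2^\times$ fix $\Phi$. It therefore suffices to treat $x\mapsto bxb^*$ for $b\in1+2\mathcal O_{\mathfrak p}$.

Let $\mathfrak m\subset\mathcal L_{\mathfrak p}$ be the ideal of elements whose coordinate sum lies in $\mathfrak p$. It has basis $\sqrt2,\ 1+\mathbf i,\ 1+\mathbf j,\ 1+\mathbf i+\mathbf j+\mathbf k$. So $1+\sqrt2\mathfrak m$ has index two in $1+2\mathcal O_{\mathfrak p}$, and the other coset contains $\mathbf i+\mathbf j+\mathbf k$.

Let $b=1+\sqrt2y$ with $y\in\mathfrak m$, and let $x\in M'_2\subset(2\sqrt2)^{-1}\mathcal L_{\mathfrak p}$. Then
$$bxb^*-x=(z+z^*)-2yxy^*,\qquad z=\sqrt2yx\in\tfrac12\mathcal L_{\mathfrak p}.$$
Taking coordinates shows that $z+z^*\in M_2$. The ring $\mathcal L/\sqrt2\mathcal L$ is commutative, and in it $yy^*=y^2=0$. Hence $2yxy^*\in\mathcal L_{\mathfrak p}\cap V_2=M_2$. So $b$ acts trivially on $M'/M$.

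The element $\mathbf i+\mathbf j+\mathbf k$ acts on $M'/M$ by fixing $x_0$ and reflecting $(x_1,x_2,x_3)$ in $(1,1,1)$. It fixes $\Phi$ by Lemma 6, since $1010+0101+0000=1111$ is even. ∎

Fix $Z$, and view the theta series as an automorphic form on $SO(V)(\mathbb A)$ whose value at 1 is $X_aR(Z)$. It is invariant under $-1$ at every place, so it descends to the image of $\jmath$.

Extend it to $P\mathbb B^\times(\mathbb A_E)$ by left invariance under rational points and right invariance under $U$, and by zero elsewhere. This is well defined. Indeed, suppose a rational $b$ lies in $\operatorname{im}(\jmath)U$. Then $N_{E/\mathbb Q}\operatorname{Nrd}b$ is positive with all valuations even. So it is a square, and $b$ comes from $SO(V)(\mathbb Q)$.

The archimedean type is $\bigwedge^2V\otimes\mathbb C$, which is the sum of $W$ and its analogue at the other real place. By Lemma 7, our function lies in the sum of the representations of $h$, $h'$ and their conjugates under $\operatorname{Gal}(E/\mathbb Q)$. All of these give the same Satake parameters for $O(V_p)$, for every odd $p$.

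By (D1), $X_aR$ is therefore an eigenvector for the Hecke algebra of $Sp_4(\mathbb Q_p)$, with parameters
$$\{1,(\alpha\beta)^{\pm1},(\alpha/\beta)^{\pm1}\}\quad(p\text{ split in }E),\qquad\{1,-1,-1,-\alpha^{\pm1}\}\quad(p\text{ inert}).$$
Here $\alpha^{\pm1},\beta^{\pm1}$ are the unitary Satake parameters of $h$ at the primes above $p$. These multisets are also the Frobenius eigenvalues of $\rho=\operatorname{Ind}_E^{\mathbb Q}\rho_h$ composed with $GSp_4\to SO_5$.

Let $F$ be any eigenform in the span of $X_{00}R$ and $X_{11}R$. The five-dimensional representations of $\rho_F$ and $\rho$ are semisimple with equal traces. So they are conjugate in $O_5$, and hence in $SO_5=PGSp_4$.

The multipliers agree, so $\rho_F$ is a twist of $\rho$ by a character of order at most 2, unramified outside 2. Since $\rho\otimes\chi_2\cong\rho$, we have $\rho_F\cong\rho$ or $\rho_F\cong\rho\otimes\chi_{-1}$. By (4), $\lambda_7(F)=-16$ in the first case and $16$ in the second. In particular, $T(7)^2=256$ on this span.

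Finally, $\Sigma_7(7)=0$, because $-1$ is not a square modulo 7. Put $N_\pm=\begin{pmatrix}5&\pm2\\ \pm2&5\end{pmatrix}$. Then
$$a(R;N_\pm)=8\sum_{b=00,01,10}\big((-1)^{b_1}+(-1)^{b_2}\big)=16,$$
$$a(X_{11}R;7I)=2a(R;N_+)+2a(R;N_-)=64 .$$
Lemma 4 gives $T(7)X_{11}R=16X_{00}R$, and therefore $T(7)X_{00}R=16X_{11}R$. So $H$ spans the $(-16)$-eigenspace. It is thus a Hecke eigenform, and $\rho_H\cong\rho$. ∎

## 7. Proof of Theorem 1(d)

Each of the eleven generators is a monomial. So its module lies in the sum of the $\mathcal M_J$ over a single orbit of sets $J$. The $F_j$ have $|J|$ even. The formulas for $g_1,g_4$ in [O2] show that they have $|J|=3$.

The forms $G$ and $H$ have $|J|=5$. Their sets lie in different orbits, since they contain respectively five and six triples with odd sum. So the cusp forms belonging to these two orbits make up the irreducible modules of $g_2$ and $g_3$, in some order.

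Now let $F$ be an eigenform, $\gamma\in Sp_4(\mathbb Z)$, and $\chi$ a character modulo 8. By (2), the form $\sum_{\nu\in(\mathbb Z/8)^\times}\chi(\nu)F|\gamma_\nu$ is zero or has eigenvalues $\chi(p)\lambda_p$ and $\lambda'_p$. These forms span the module of $F$. ∎

## 8. Proof of Theorem 2

**Step 1: $P$ is an eigenform.** The form $P$ is cuspidal, since $F_7$ divides $P^2$. Let $T$ be a spherical Hecke operator of $Mp_4(\mathbb Q_p)$, with $p$ odd. It commutes with the action of the group at 2, so $TP$ has the same multiplier on $\Gamma(2,4)$ as $P$.

By (A), $X_{00}TP=\ell P$ and $X_{11}TP=\ell'P$ for linear forms $\ell,\ell'$ in the $X_a$. Then $\ell X_{11}=\ell'X_{00}$, so $TP\in\mathbb CP$. Thus all irreducible summands of the representation generated by $P$ have the same unramified component $\sigma_p$ at each odd $p$.

**Step 2: the parameters of $\sigma_3$.** View $P$ as a weighted theta series of $\mathbb Z^5$. Under $SO_5\cong PGSp_4$ over $\mathbb Q_3$, the operators $T(3)$ and $T_1(9)$ sum over 40 and 120 neighbouring lattices.

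The 40 isotropic lines modulo 3 are spanned by the vectors $n$ with three entries $\pm1$ and two entries 0. The corresponding neighbours are $r_n\mathbb Z^5$, where $r_n$ is the reflection in $n$. By Lemma 6, such a neighbour contributes $s(n)P$, where $s(n)=\pm1$ is the parity of the sum of the three characteristics in the support of $n$.

Number the factors of $P$ in the order written. The odd triples are $124,135,145,234,235$, and the other five are even. So $T(3)$ gives the eigenvalue 0. Also, every quadruple contains exactly two odd triples.

There are 40 isotropic planes modulo 3. The four lines in such a plane are spanned by vectors $n_1,\dots,n_4$ as above. Their inner products are divisible by 3 and have absolute value at most 2, so the $n_j$ are orthogonal. Their supports are therefore the four triples of one quadruple.

The lattices $r_{n_1}r_{n_j}\mathbb Z^5$, for $j=2,3,4$, are distinct, and each determines the plane. As the plane varies, they give all 120 neighbours of the second kind. Since $\sum_js(n_j)=0$, each plane contributes $s(n_1)\sum_{j\ge2}s(n_j)=-1$. So $T_1(9)$ gives $-40$.

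Formula (1) becomes $(1-9x^2)(1-81x^2)$. By (D1), the parameters of $\sigma_3$ are $\{\pm3^{1/2},\pm3^{-1/2}\}$.

**Step 3: a local constraint.** Let $F$ be a nonzero projection of $\theta P$ to a Hecke eigenspace. It is not orthogonal to $\theta P$. So the representations of $Sp_4(\mathbb A_f)$ generated by $F$ and by $\theta P$ share an irreducible constituent. Multiplication of forms shows that the component of this constituent at an odd $p$ is a quotient of $\sigma_p\otimes\omega_{\langle t\rangle}$.

Suppose $\sigma_p$ is a quotient of $\omega_V$ for a ternary space $V$, and $V\perp\langle t\rangle$ has nontrivial discriminant character. If $p$ does not divide the level, (D2) shows that $-1$ is a standard Satake parameter of $F$. The spinor parameters then cancel in pairs, so
$$\lambda_p(F)=0.\tag{5}$$

**Step 4: the global parameter of $P$.** By (E), there are three possibilities.

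*All $d_j=1$.* The Jacquet–Shalika bound then gives $|\alpha|<3^{1/2}$ for every parameter $\alpha$ of $\sigma_3$. This contradicts Step 2.

*Some summand is $\chi\boxtimes S_d$, with $\chi^2=1$ and $d$ even.* Then for almost all $p$, the representation $\sigma_p$ has the parameters $\chi(p)p^{\pm1/2}$. By (D1), it is a quotient of $\omega_V$ for some unimodular ternary $V$.

If $p\equiv5\pmod 8$, one of $V\perp\langle1/2\rangle$ and $V\perp\langle1\rangle$ has nontrivial discriminant. So (5) gives $\lambda_p(F_7)\lambda_p(G)=0$ for almost all such $p$. By Chebotarev and continuity, the same holds at $p=5$. This contradicts (3).

*The parameter is $\tau\boxtimes S_2$, with $\tau$ orthogonal and cuspidal on $GL_2$.* This case must therefore hold. The central character $\chi$ of $\tau$ is quadratic and nontrivial. For almost all $p$ with $\chi(p)=-1$, the parameters of $\sigma_p$ are $\{\pm p^{1/2},\pm p^{-1/2}\}$.

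By (D1), $\sigma_p$ is then a quotient of $\omega_V$ for both unimodular ternary spaces $V$. One of them satisfies the hypothesis of Step 3. So for every $\theta$ and every $F$, equation (5) holds for almost all $p$ with $\chi(p)=-1$.

Taking $F=F_7$ gives $\rho_{F_7}\cong\rho_{F_7}\otimes\chi$. So $\chi$ is unramified outside 2, and $\chi(5)=1$ because $\lambda_5(F_7)\ne0$. Hence $\chi=\chi_{-1}$.

**Step 5: factorization.** By strong multiplicity one, the transfer $\Pi$ of $F$ to $GL_4$ satisfies $\Pi\cong\Pi\otimes\chi_{-1}$. This excludes Saito–Kurokawa type.

By [AC], $\Pi$ is the automorphic induction $\operatorname{AI}(\pi)$ of a representation $\pi$ of $GL_2(\mathbb A_K)$, which is cuspidal or a sum of two characters. Its archimedean parameter is $(z/|z|)^m\oplus(z/|z|)^n$ with $\{|m|,|n|\}=\{1,3\}$.

Let $\omega$ be the central character of $F$, let $\omega_K=\omega\circ N_{K/\mathbb Q}$, and let $c$ be the nontrivial automorphism of $K$. We claim that $\pi^c\cong\pi^\vee\otimes\omega_K$.

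- If $\pi$ is cuspidal, then $\Pi^\vee\otimes\omega\cong\Pi$ shows that $\pi^\vee\otimes\omega_K$ is $\pi$ or $\pi^c$. The archimedean parameter excludes $\pi$.
- Otherwise, the claim holds because both summands of $\Pi$ have central character $\omega$.

So $\pi^c\cong\pi\otimes\omega_\pi^{-1}\omega_K$. The character $\omega_\pi^{-1}\omega_K$ is trivial on $\mathbb A_{\mathbb Q}^\times$, since $\Pi$ has central character $\omega^2$. It therefore equals $\xi^c/\xi$ for a Hecke character $\xi$. We may choose $\xi_\infty=(z/|z|)^{(m+n)/2}$.

Then $\pi\otimes\xi^{-1}$ is invariant under $c$, with archimedean parameter $(z/|z|)^{\pm(m-n)/2}$. So it is the base change of a cuspidal representation $\pi_0$ of $GL_2(\mathbb A_{\mathbb Q})$, and
$$\Pi=\pi_0\boxtimes\operatorname{AI}(\xi).$$
The two factors have weights $1+|m-n|/2$ and $1+|m+n|/2$. These are 2 and 3 in some order, and the second factor has CM by $K$.

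**Step 6: infinitely many L-functions.** Take $\theta=\theta_{0000}(\ell Z)$ for a large prime $\ell\equiv3\pmod4$. The resulting $\Pi$ are unramified outside $2\ell$. At $\ell$, the space $V\perp\langle\ell/2\rangle$ of Step 3 has a ramified discriminant character. By (D2), no twist of $\Pi$ is unramified at $\ell$. So different primes $\ell$ give L-functions that are distinct up to twist. ∎
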